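# Exact criteria for hydrodynamic limits of particle systems on sparse graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganguly and Ramanan proved a hydrodynamic limit for interacting jump processes on sparse graphs whose local limit is finitely dissociable. We show that non-explosion of a first-passage percolation on the limit graph is the necessary and sufficient condition, and we turn this condition into two explicit integral tests. The first determines exactly which degree distributions guarantee a hydrodynamic limit on every locally convergent graph sequence. The second settles configuration models, including those with infinite degree variance. We also obtain hydrodynamic limits on Barabási–Albert graphs.

## 1. Introduction

### Previous results

Ganguly and Ramanan [GR] consider possibly non-Markovian jump processes in which a vertex $v$ of degree $d_v$ jumps at rate at most $c(d_v)$, with $c$ nondecreasing. They call a graph *finitely dissociable* if, for some $\Delta>0$, the site percolation that keeps $v$ with probability $1-e^{-\Delta c(d_v)}$ has only finite clusters.

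Their main theorem says that if finite graphs converge locally in probability to a finitely dissociable graph, then the empirical measures of the trajectories converge to the law of the dynamics on the limit graph. They verify the hypothesis for bounded-degree graphs, for Galton–Watson trees with finite mean, and for limits of configuration models with finite degree variance. In their Appendix A they observe that the absence of infinite "causal chains" suffices for well-posedness. They also exhibit non-uniqueness for an infection process on a particular tree, which is not a local limit of uniformly rooted finite graphs.

Guha Mazumder [GM] later constructed Markovian systems on graphs with finite weighted connective constants. He allows Polish state spaces and simultaneous updates of neighbours, which we do not treat, but he does not address uniqueness or hydrodynamic limits. Lacker, Ramanan and Wu [LRW] treat diffusions whose Lipschitz constants are uniform in the degree.

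### What is new

1. Theorem 1 replaces finite dissociability by a condition that is necessary and sufficient for each locally convergent graph sequence. It also has a version in which $c$ bounds only the influence of one neighbour, rather than the total rate.
2. Theorem 2 gives the exact condition on the degree law under which the hydrodynamic limit holds with no further assumption on the graphs. For the contact process, SIR, the voter model and Glauber dynamics, an exponential tail suffices.
3. Theorem 3 gives the exact condition for configuration models, for every finite-mean degree law and every $c$.
4. Corollary 4 and Theorem 5 cover configuration models with degree exponent $3$ and Barabási–Albert graphs. Both have local limits with percolation threshold zero.

Sufficiency in the bounded-rate case of Theorem 1 is close to the observation in [GR] just mentioned, and our converse uses their infection process. The proof of Theorem 2(i) borrows the idea of Osgood's and Yudovich's uniqueness theorems [Y].

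For constant $c$, the explosion test in Theorem 3 reduces to the classical one for Markov branching processes [H, Ch. V]. A related integral appears for SIR epidemics in [JLW, §7]. See [ADGO, AKMS] for explosion criteria in other classes of branching processes, and [KLL] for degree-dependent passage times in spatial graphs.

## 2. Setting and results

### Dynamics

Graphs are simple and locally finite, and rooted graphs are connected. Write $B_R(v)$ for the induced ball of radius $R$ about $v$, and $B_R$ for the ball about the root $o$. A *marking* $\mathbf G$ of $G$ consists of vertex and edge marks in a Polish space, together with initial states $\xi_v\in S\subset\mathbb Z$. Fix any $T\in(0,\infty)$. Trajectories lie in the Skorokhod space $D([0,T],S)$.

A *rule* assigns to each vertex $v$ nonnegative rates $r_v(t,x)=(r_{v,j}(t,x))_{j\in\mathbb Z\setminus\{0\}}$. These are measurable, isomorphism-invariant functions of $t$, the marked ball $B_1(v)$, and the paths $x_w|_{[0,t)}$ for $w\in B_1(v)$. Jumps out of $S$ have rate zero. We assume $\|r_v(t,x)\|\le M(d_v)$ for some arbitrary finite function $M$, where $\|\cdot\|$ is the $\ell^1$ norm.

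Given independent unit-intensity Poisson processes $N_{v,j}$, the dynamics are

$$X_v(t)=\xi_v+\sum_j j\int_{(0,t]\times(0,\infty)}\mathbf 1\{z\le r_{v,j}(s,X)\}\,N_{v,j}(ds,dz).\tag{1}$$

Solutions must be adapted to a filtration in which the noises are Poisson. If only finitely many vertices can move, the unique solution is constructed jump by jump.

Suppose (1) has a unique solution $X$ on $\mathbf G$. Call $\mathbf G$ a *continuity point* if for every $v$, almost surely and for almost every $t$, the map from the marks on $B_1(v)$ to $r_v(t,X)\in\ell^1$ is continuous at the actual marks. This corresponds to Assumption 2 of [GR]. It is automatic if the rule is continuous in the marks.

### Two classes of rules

Fix $c:\{1,2,\dots\}\to(0,\infty)$. We treat two cases in parallel. Each has a class $\mathcal C$ of rules and passage times $\tau(v,w)$ on directed edges. The variables $E_v,E_{vw}$ are independent standard exponentials, and the constant $A$ may depend on the rule.

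* **Site case.** The class $\mathcal C=\mathcal B(c)$ consists of rules with $\|r_v(t,x)\|\le Ac(d_v)$ whenever $d_v\ge1$. Set $\tau(v,w)=E_v/c(d_v)$.
* **Bond case.** The class $\mathcal C=\mathcal L(c)$ consists of rules with $\|r_v(t,x)-r_v(t,y)\|\le Ac(d_v)$ whenever $x,y$ differ only at one neighbour of $v$. Set $\tau(v,w)=E_{vw}/c(d_v)$.

Clearly $\mathcal B(c)\subset\mathcal L(c)$. The class $\mathcal L(1)$ contains the contact process, the voter and majority models, Glauber dynamics, and Markovian or non-Markovian SIR models with bounded weights and hazard rates.

A graph is *non-explosive* if almost surely every infinite self-avoiding path has infinite total passage time.

### The exact condition

Finite, possibly random, marked graphs $\mathbf G_n$ converge *locally in probability* to $(\mathbf G,o)$ if

$$\pi(\mathbf G_n):=\frac1{|V_n|}\sum_{v\in V_n}\delta_{(\mathbf G_n,v)}\longrightarrow \operatorname{Law}(\mathbf G,o)$$

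weakly for the local topology, in probability. Here $(\mathbf G_n,v)$ is the component of $v$, rooted at $v$. We always assume $|V_n|\to\infty$ in probability. Let $X^n$ solve (1) on $\mathbf G_n$.

Call a locally convergent sequence of unmarked graphs $G_n$ **$\mathcal C$-hydrodynamic** if $\pi(\mathbf G_n,X^n)$ converges in probability to a deterministic limit, for every rule in $\mathcal C$ that is continuous in the marks and all markings $\mathbf G_n$ that converge locally in probability.

**Theorem 1.** *Let $G_n\to(G,o)$ locally in probability. In either case, the following are equivalent.*

*(a) $G$ is almost surely non-explosive.*

*(b) For almost every $G$, strong existence and pathwise uniqueness hold for (1), for every rule in $\mathcal C$ and every marking.*

*(c) $(G_n)$ is $\mathcal C$-hydrodynamic.*

*If these hold, the rule is in $\mathcal C$, and markings $\mathbf G_n$ converge locally in probability to an almost sure continuity point $(\mathbf G,o)$, then*

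$$\pi(\mathbf G_n,X^n)\to\operatorname{Law}(\mathbf G,o,X)\quad\text{in probability}.\tag{2}$$

*If they fail, there are a two-state Markov rule in $\mathcal C$ and initial states converging locally in probability to the all-zero state, such that the proportion of ones at time $T$ does not converge in distribution.*

This contains the main theorem of [GR]. After absorbing their finite measure on jump sizes into the rates, their rules lie in $\mathcal B(c)$ on each time horizon. Along a path of finite passage time, eventually $E_v/c(d_v)\le\Delta$, which produces an infinite cluster in their percolation. So finite dissociability implies (a).

### The integral tests

For a nonincreasing function $\theta:[1,\infty)\to[0,1]$, put

$$J(\theta)=\int_1^\infty\frac{\log(1/\theta(\lambda))}{\lambda^2}\,d\lambda\in[0,\infty].$$

Let $\rho$ be a degree law with mean $\mu\in(0,\infty)$, and let $D^*$ have the size-biased law $\rho_k^*=k\rho_k/\mu$.

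**Theorem 2 (arbitrary graphs).** *Put $\Lambda(k)=kc(k)$ and $\Theta(\lambda)=\mathbb P(\Lambda(D^*)>\lambda)$.*

*(i) If $J(\Theta)=\infty$, then every sequence converging locally in probability to a graph with root-degree law $\rho$ is $\mathcal C$-hydrodynamic.*

*(ii) Suppose $J(\Theta)<\infty$, and that $c$ (site case) or $\Lambda$ (bond case) is nondecreasing. Then some deterministic sequence converging locally to a tree with root-degree law $\rho$ is not $\mathcal C$-hydrodynamic.*

For example, if $c=1$ and $-\log\rho((k,\infty))\asymp k/(\log k)^b$, then $J(\Theta)=\infty$ exactly when $b\le1$. If $\rho$ is Poisson and $c(k)=(\log(k+1))^b$, then $J(\Theta)=\infty$ exactly when $b\le2$.

In the unimodular Galton–Watson tree $\mathrm{UGW}(\rho)$, the root has degree law $\rho$, and every other vertex has an independent number of children distributed as $D^*-1$. This tree is the local limit of configuration models [vdH, Ch. 4]. Define

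$$p_k(\lambda)=\frac{c(k)}{c(k)+\lambda},\qquad g_k(u)=1-(1-u)^{k-1},$$

$$h_\lambda(u)=\begin{cases}\sum_k\rho_k^*\,p_k(\lambda)\,g_k(u)&\text{(site case)},\\[2pt] \sum_k\rho_k^*\,g_k\big(p_k(\lambda)u\big)&\text{(bond case)}.\end{cases}$$

Let $\theta(\lambda)$ be the largest fixed point of $h_\lambda$ in $[0,1]$. It is the survival probability of the corresponding site or bond percolation below a non-root vertex.

**Theorem 3 (configuration models).** *For every positive function $c$, a sequence converging locally in probability to $\mathrm{UGW}(\rho)$ is $\mathcal C$-hydrodynamic if and only if $J(\theta)=\infty$.*

Finite dissociability requires a percolation probability to vanish. Theorem 3 identifies how fast it needs to decay.

**Corollary 4.** *In Theorem 3, let $\rho_k\asymp k^{-\gamma}$ with $\gamma>2$, and let $c(k)=k^a$ with $a\in\mathbb R$. The sequence is $\mathcal L(c)$-hydrodynamic if and only if $\gamma>3$ or $a\le\gamma-3$. In particular, it is $\mathcal L(1)$-hydrodynamic if and only if $\gamma\ge3$.*

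**Theorem 5.** *Let random graphs $G_n$ on $\{1,\dots,n\}$ converge locally in probability. Suppose that for some $C_0$, all $n$ and $j\ge1$, and all distinct $s_0,\dots,s_j$,*

$$\mathbb P\big((s_0,\dots,s_j)\text{ is a path in }G_n\big)\le\prod_{i=1}^j\frac{C_0}{\sqrt{s_{i-1}s_i}}.\tag{3}$$

*Then $(G_n)$ is $\mathcal L(1)$-hydrodynamic.*

Consider preferential attachment with $m\ge2$ edges per new vertex and attachment proportional to degree plus $\delta$, where $\delta>-m$. Erase loops and merge multiple edges. These graphs converge locally in probability to the Pólya point tree [BBCS; vdH, Ch. 5]. They satisfy (3) when $\delta\ge0$ [DHH, Cor. 2.3]. When $\delta<0$, the limit tree is explosive for i.i.d. exponential edge weights [JK].

Theorems 1 and 5 therefore show that **preferential attachment is $\mathcal L(1)$-hydrodynamic exactly when $\delta\ge0$**. The boundary case $\delta=0$ is the Barabási–Albert model, whose limit has percolation threshold zero [HHR].

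## 3. Proof of Theorem 1

### 3.1 Passage times

Let $\operatorname{dist}(O,I)$ be the infimum of the passage times of paths from $O$ to $I$. Let $\zeta_v^\ell$ and $\zeta_v$ be the infima over self-avoiding paths from $v$ with $\ell$ steps and with infinitely many steps, respectively. König's lemma gives

$$\zeta_v^\ell\uparrow\zeta_v\quad(\ell\to\infty),\qquad \operatorname{dist}(v,B_R^c)\uparrow\zeta_v\quad(R\to\infty).\tag{4}$$

Local limits of finite graphs are unimodular, that is, they satisfy the mass-transport principle [AL]. In a unimodular graph, a property that holds almost surely at the root holds almost surely at every vertex [AL, Lemma 2.3]. Since the tails of a convergent series are arbitrarily small, for unimodular $G$ and any $t>0$ we get

$$G\text{ is a.s. non-explosive}\iff\mathbb P(\zeta_o\le t)=0.\tag{5}$$

For a vertex set $I$, let $n_v(I)$ be the number of neighbours of $v$ in $I$. Put

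$$\beta_v(I)=c(d_v)\mathbf 1\{n_v(I)>0\}\quad\text{(site)},\qquad \beta_v(I)=c(d_v)n_v(I)\quad\text{(bond)},$$

with $\beta_v=0$ at isolated vertices.

If $I^c$ is finite, then $\{v:\operatorname{dist}(v,I)\le t\}$ is the Markov chain that starts from $I$ and adds $v$ to the current set $I'$ at rate $\beta_v(I')$. This follows from lack of memory. In the bond case, the clock $\tau(v,w)$ starts when $w$ is added. In the site case, the clock of $v$ starts when its first neighbour is added.

Fix a rule in $\mathcal C$. After doubling $A$, we have

$$\|r_v(t,x)-r_v(t,y)\|\le A\beta_v(I)\tag{6}$$

whenever $v\notin I$ and $x_w=y_w$ on $[0,t)$ for all $w\notin I$. For finite sets $O\subset U$ in a fixed graph, write

$$\eta(O,U)=\mathbb P\big(\operatorname{dist}(O,U^c)\le AT\big).$$

### 3.2 A comparison lemma

**Lemma 6.** *Let $(X_v)_{v\in U}$ and $(Y_v)_{v\in U}$ solve equations of the form (1), with the same initial states and noises, and with predictable $\ell^1$-bounded rates $a_v(t)$ and $b_v(t)$. Let $I_t$ be the set of $v\in U$ whose two paths differ somewhere on $[0,t]$. Suppose that for $v\in U\setminus I_{t-}$,*

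$$\|a_v(t)-b_v(t)\|\le A\beta_v(I_{t-}\cup U^c)+e_v(t),\qquad e_v\ge0.$$

*Then*

$$\mathbb P(I_T\cap O\ne\emptyset)\le\eta(O,U)+\sum_{v\in U}\mathbb E\int_0^Te_v(t)\,dt.$$

*Proof.* For $I\subset U$, put $F(t,I)=\mathbb P(\operatorname{dist}(O,I\cup U^c)\le At)$. The increments $\nabla_vF(t,I)=F(t,I\cup\{v\})-F(t,I)$ lie in $[0,1]$. The backward equation of the chain above is

$$\partial_tF(t,I)=\sum_{v\in U\setminus I}A\beta_v(I\cup U^c)\nabla_vF(t,I).$$

A vertex joins $I_t$ exactly when an atom of one of its noises falls between its two rates. This has intensity $\|a_v-b_v\|$, and no two vertices join simultaneously. Hence

$$\mathbb EF(0,I_T)-F(T,\emptyset)=\mathbb E\int_0^T\sum_{v\in U\setminus I_{t-}}\big(\|a_v-b_v\|-A\beta_v(I_{t-}\cup U^c)\big)\nabla_vF(T-t,I_{t-})\,dt.$$

Each summand is at most $e_v(t)$. Finally, $F(0,I)=\mathbf 1\{I\cap O\neq\emptyset\}$ and $F(T,\emptyset)=\eta(O,U)$. ∎

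### 3.3 (a) implies (b)

Fix a non-explosive marked graph. Let $X^U$ be the solution with the vertices outside the finite set $U$ frozen. By (6) and Lemma 6, any $Y$ that satisfies (1) at all vertices of $U$ obeys

$$\mathbb P(X^U_O\ne Y_O)\le\eta(O,U).\tag{7}$$

By (4), $\eta(B_m,B_R)\to0$ as $R\to\infty$. Choose increasing $R_m\ge m$ with $\eta(B_m,B_{R_m})\le2^{-m}$. By (7) and Borel–Cantelli, each coordinate of $X^{B_{R_m}}$ is almost surely eventually independent of $m$.

The limit $X$ is adapted to the completed noise filtration. It solves (1), since each equation involves only finitely many coordinates. By (7), every solution with the same noise equals $X$. The law of $X$ is the limit of the laws of $X^{B_R}$, so it depends measurably on the marked graph.

### 3.4 (a) implies (2) and (c)

Let $f$ be a continuous $[0,1]$-valued function of a rooted marked graph with trajectories, depending only on $B_m$ for some $m$. A countable family of such functions determines weak convergence. On non-explosive graphs, which include all finite graphs, define $\Phi(\mathbf H,o)=\mathbb Ef(\mathbf H,o,X)$.

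**The function $\Phi$ is continuous at continuity points.** Let deterministic non-explosive rooted graphs $\mathbf H_n$ converge to a non-explosive continuity point $\mathbf H$. Let $Y^n$ and $X$ be the respective solutions, and fix $R\ge m$. For large $n$, identify the balls of radius $R+1$ so that the initial states agree and the marks converge. Use the same noises at identified vertices.

Lemma 6 applies on $U=B_R$ with

$$e_v(t)=\|r_v^{\mathbf H_n}(t,X)-r_v^{\mathbf H}(t,X)\|\le2M(d_v).$$

By dominated convergence, $\limsup_n\mathbb P(Y^n_{B_m}\ne X_{B_m})\le\eta(B_m,B_R)$. Therefore $\limsup_n|\Phi(\mathbf H_n)-\Phi(\mathbf H)|\le\eta(B_m,B_R)$, and we let $R\to\infty$.

**Convergence of the conditional mean.** Put $Z_n=|V_n|^{-1}\sum_vf(\mathbf G_n,v,X^n)$. The continuous mapping theorem gives

$$\mathbb E[Z_n\mid\mathbf G_n]=\int\Phi\,d\pi(\mathbf G_n)\to\mathbb E\Phi(\mathbf G,o)\quad\text{in probability}.$$

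**Concentration.** In the term of $Z_n$ indexed by $v$, replace $X^n$ by $X^{B_R(v)}$. By (7), this changes the term with conditional probability at most $\eta(B_m(v),B_R(v))$. Given $\mathbf G_n$, the modified terms at $v$ and $w$ are independent unless $w\in B_{2R}(v)$. With $o_n$ uniform in $V_n$, a variance bound gives

$$\mathbb E\big|Z_n-\mathbb E[Z_n\mid\mathbf G_n]\big|\le2\,\mathbb E\,\eta(B_m(o_n),B_R(o_n))+\Big(\mathbb E\frac{|B_{2R}(o_n)|}{|V_n|}\Big)^{1/2}.$$

The last term tends to zero because $|B_{2R}(o_n)|$ is tight. The first term depends only on the ball of radius $R+1$, so it converges to $2\mathbb E\eta(B_m,B_R)$ computed on $G$. This tends to zero as $R\to\infty$, which proves (2) and (c).

### 3.5 If (a) fails, then (b) and (c) fail

By (5), $\alpha:=\mathbb P(\zeta_o\le T)>0$. Take $S=\{0,1\}$ and the rule whose only nonzero rate is

$$r_{v,1}(t,x)=\mathbf 1\{x_v(t-)=0\}\,\beta_v(\{w:x_w(t-)=1\}).$$

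It belongs to $\mathcal C$. Started from a state with finitely many zeros, it is the chain of §3.1.

**Failure of (b).** Fix $G$ with $\mathbb P(\zeta_o\le T\mid G)>0$. Let $Y^R$ start from $0$ on $B_R$ and $1$ elsewhere, with the same noise for all $R$. Since $\beta_v$ is increasing, $Y^{R+1}\le Y^R$.

Once $v\in B_R$, the jump of $Y_v^R$, if there is one, occurs at one of the finitely many atoms of $N_{v,1}$ in $(0,T]\times(0,d_vc(d_v)]$. Thus each coordinate stabilises as $R\to\infty$. The limit $Y$ is a strong solution with zero initial state. By (4),

$$\mathbb P(Y_o(T)=1\mid G)=\mathbb P(\zeta_o\le T\mid G)>0.$$

The zero process is another solution.

**Failure of (c).** For each $\ell$, we have $\mathbb P(\zeta^\ell_{o_n}\le T)\to\mathbb P(\zeta_o^\ell\le T)\ge\alpha$. Choose $\ell_n\to\infty$ so slowly that $\liminf_n\mathbb P(\zeta_{o_n}^{\ell_n}\le T)\ge\alpha$.

For odd $n$, start from all zeros. For even $n$, use independent Bernoulli$(\ell_n^{-1/2})$ initial states. The expected fraction of $m$-balls containing a one is at most $\mathbb E\min(1,\ell_n^{-1/2}|B_m(o_n)|)$, which tends to zero. So these marked graphs converge locally in probability to $G$ with zero initial state.

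For even $n$, a given self-avoiding path of length $\ell_n$ contains an initial one with probability at least $1-e^{-\sqrt{\ell_n}}$. The expected proportion of ones at time $T$ is therefore at least $\alpha-o(1)$. For odd $n$ the proportion is zero. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

For a nonincreasing $\theta:[1,\infty)\to[0,1]$ tending to zero, define the nondecreasing sequence

$$x_n(\theta)=\inf\{\lambda\ge1:\theta(\lambda)\le2^{-n}\}.$$

Tonelli's theorem gives $\sum_{n\ge1}1/x_n=\int_1^\infty\lfloor\log_2(1/\theta(\lambda))\rfloor\lambda^{-2}d\lambda$. Together with a dyadic decomposition of the integral, this yields

$$J(\theta)<\infty\iff\sum_n\frac1{x_n(\theta)}<\infty\iff\sum_{j\ge0}2^{-j}\log\frac1{\theta(2^j)}<\infty.\tag{8}$$

In this section $x_n=x_n(\Theta)$. By right-continuity, $\Theta(x_n)\le2^{-n}$.

### 4.1 Part (i)

Let $(G,o)$ be unimodular with degree law $\rho$, and put $q_v(t)=\mathbb P(\zeta_v\le t\mid G)$. We have

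$$\zeta_v=\min_{w\sim v}\big(\tau(v,w)+\zeta_w^{(v)}\big),$$

where $\zeta_w^{(v)}\ge\zeta_w$ is defined using only paths that avoid $v$. This variable is independent of $\tau(v,w)$. So, given $G$, the sum has density at most $c(d_v)q_w(t)$ at each finite $t$. Hence $q_v(0)=0$ and, for $s\le t$,

$$q_v(t)-q_v(s)\le c(d_v)\sum_{w\sim v}\int_s^tq_w(z)\,dz.$$

Put $u(t)=\mu^{-1}\mathbb E[d_oq_o(t)]$. This function is continuous and nondecreasing, with $u(0)=0$. Mass transport gives $\mathbb E\sum_{w\sim o}q_w(t)=\mu u(t)$. Splitting according to whether $\Lambda(d_o)>\lambda$, we obtain

$$u(t)\le u(s)+\Theta(\lambda)+\lambda\int_s^tu(z)\,dz.$$

By Gronwall's inequality, for every $\lambda\ge1$,

$$u(t)\le\big(u(s)+\Theta(\lambda)\big)e^{\lambda(t-s)}.\tag{9}$$

Suppose $u\not\equiv0$. For large $n$, let $t_n$ be the first time at which $u=2^{-n}$. Applying (9) on $[t_n,t_{n-1}]$ with $\lambda=x_{n+1}$ gives

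$$t_{n-1}-t_n\ge\frac{\log(4/3)}{x_{n+1}}.$$

Thus $\sum_n1/x_n<\infty$, contradicting $J(\Theta)=\infty$. So $u\equiv0$, and (5) and Theorem 1 finish the proof.

### 4.2 Part (ii)

For $z\in(0,1]$, let $K(z)=\min\{k\ge1:\mathbb P(D^*>k)\le z\}$. This function is nonincreasing, and it maps the uniform law to $\rho^*$.

Put $k_n=K(2^{-n})$. In both cases $\Lambda$ is nondecreasing, so $\Theta(\Lambda(k_n))\le2^{-n}$ and hence $x_n\le\max(1,\Lambda(k_n))$. By (8),

$$k_n\to\infty,\qquad\sum_n\frac1{\Lambda(k_n)}<\infty.\tag{10}$$

**The tree.** Say that a label $z\in(2^{-n-1},2^{-n}]$ has *level* $n\ge0$. Define a Markov kernel on levels by

$$Q(n,n+1)=\tfrac13,\qquad Q(n,\max(n-1,0))=\tfrac23.$$

It is reversible for the weights $2^{-n-1}$.

The root is isolated with probability $\rho_0$. On the complementary event it has a label $z$ with density $\mu/K(z)$, whose total mass is $1-\rho_0$, and it has $K(z)$ children. Its degree therefore has law $\rho$. Recursively and independently, each child of a level-$n$ vertex receives a level drawn from $Q(n,\cdot)$, a uniform label $z'$ of that level, and $K(z')-1$ children.

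Bias this law by $d_o/\mu$ and choose a uniform neighbour $o'$ of $o$. The label of $o$ becomes uniform, so the levels of $(o,o')$ have the symmetric law $2^{-n-1}Q(n,n')$. Given these levels, the trees on the two sides of the edge are independent and are generated by the same procedure. The law is thus invariant under exchanging $o$ and $o'$. Hence the tree is unimodular [AL, Prop. 2.2].

Every bounded-degree unimodular tree is a local limit of deterministic finite graphs [E, BLS]. The same follows for our tree: delete all edges at vertices of degree above $k$, keep the root component, and take a diagonal sequence as $k\to\infty$. Taking disjoint copies ensures $|V_n|\to\infty$.

**Explosion.** Let $v$ be a non-root vertex of level $n$, so that $k_n\le d_v\le k_{n+1}$. Call a child $w$ *good* if it has level $n+1$ and

$$E_{vw}\le12/d_v\quad\text{(bond)},\qquad E_w\le12/d_v\quad\text{(site)}.$$

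Given $d_v=d$, the number of good children is $\mathrm{Bin}(d-1,(1-e^{-12/d})/3)$. This converges to Poisson$(4)$ as $d\to\infty$. Since $1-5e^{-4}>3/4$, there is $n_0$ such that a vertex of level at least $n_0$ has two or more good children with probability at least $3/4$.

The good descendants of such a vertex therefore dominate a supercritical Galton–Watson process. With positive probability there is an infinite ray $v_0,v_1,\dots$ of successive good children.

In the bond case, $\tau(v_i,v_{i+1})\le12/\Lambda(d_{v_i})$. In the site case, monotonicity of $c$ gives $\tau(v_{i+1},v_{i+2})\le12/\Lambda(d_{v_i})$. By (10), the ray has finite passage time. Theorem 1 now proves (ii). ∎

## 5. Proofs of Theorem 3 and Corollary 4

Consider the subtree of descendants of a non-root vertex of $\mathrm{UGW}(\rho)$, keeping the original degrees. Let $\zeta$ be the least passage time of an infinite descending path from its top vertex, and put $u(t)=\mathbb P(\zeta\le t)$. Every infinite self-avoiding path in a rooted tree eventually descends. By Theorem 1, it suffices to prove

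$$u\not\equiv0\iff J(\theta)<\infty.$$

The function $h_\lambda$ is continuous and concave, with $h_\lambda(0)=0$ and $h_\lambda(1)<1$. Consequently

$$h_\lambda(z)\ge z\iff z\le\theta(\lambda).\tag{11}$$

Also, $\theta$ is nonincreasing and $\theta(\lambda)\le h_\lambda(1)\to0$. Write $c_k=c(k)$.

### 5.1 The site case

For $\varepsilon>0$, independently declare each vertex a *seed* with probability $\varepsilon$. Let $u_\varepsilon$ be the distribution function of the passage time from the top vertex to the seeds. Put $u_0=u$. For $\varepsilon\ge0$, let $y_k$ be the corresponding distribution function conditional on the top vertex having degree $k$. Then

$$u_\varepsilon=\sum_k\rho_k^*y_k,\qquad y_k(t)=\varepsilon+(1-\varepsilon)\int_0^tc_ke^{-c_k(t-s)}g_k(u_\varepsilon(s))\,ds.$$

In particular, $u_\varepsilon$ is continuous and $u_\varepsilon(0)=\varepsilon$. Moreover,

$$y_k'\ge c_k\big(g_k(u_\varepsilon)-y_k\big),\quad\text{with equality if }\varepsilon=0.\tag{12}$$

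The proof rests on the weighted sums

$$W_\lambda=\sum_k\rho_k^*\,(1-p_k(\lambda))\,y_k.$$

They satisfy $W_\lambda\le u_\varepsilon$, increase with $\lambda$, and are positive whenever $u_\varepsilon$ is. Since $(1-p_k)c_k=\lambda p_k\le\lambda$, we may differentiate term by term. From (12),

$$W_\lambda'\ge\lambda\big(W_\lambda+h_\lambda(u_\varepsilon)-u_\varepsilon\big),\quad\text{with equality if }\varepsilon=0.\tag{13}$$

Write $\theta_j=\theta(2^j)$.

**Suppose $u(t_*)>0$ for some $t_*$.** Take $\varepsilon=0$. If $\theta(\lambda)=0$, then (11) and (13) give $W_\lambda'\le\lambda W_\lambda$, which forces $W_\lambda\equiv0$. Hence every $\theta_j$ is positive.

For $j\ge j_0$, with $j_0$ large, let $t_j<t_*$ be the first time at which $u=\theta_j$. Put

$$w_j=-\log W_{2^j}(t_j)\ge\log(1/\theta_j).$$

After time $t_{j+1}$, (11) and (13) give $W_{2^{j+1}}'\le2^{j+1}W_{2^{j+1}}$. Therefore

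$$e^{-w_j}\le W_{2^{j+1}}(t_j)\le\exp\big(-w_{j+1}+2^{j+1}(t_j-t_{j+1})\big).$$

Thus $2^{-j-1}(w_{j+1}-w_j)\le t_j-t_{j+1}$. Summing over $j_0\le j<N$ gives

$$\sum_{j=j_0+1}^N2^{-j-1}w_j\le t_*+2^{-j_0-1}w_{j_0}.$$

By (8), $J(\theta)<\infty$.

**Suppose $J(\theta)<\infty$.** Then every $\theta_j$ is positive, so we can fix $k\ge2$ with $\rho_k^*>0$. Since $g_k(z)\ge z$, (12) gives

$$y_k(s+1/\lambda)\ge(1-e^{-c_k/\lambda})u_\varepsilon(s)\ge p_k(\lambda)u_\varepsilon(s).$$

With $b=\rho_k^*c_k/(1+c_k)^2\le1$, it follows that for $\lambda\ge1$,

$$W_\lambda(s+1/\lambda)\ge b\,u_\varepsilon(s)/\lambda.\tag{14}$$

Define

$$\delta_j=2^{-j}\Big(1+\log\frac{2^j}{b\,\theta_{j+1}}\Big),\qquad\Delta=\sum_{j\ge0}\delta_j.$$

By (8), $\Delta<\infty$.

We claim that $u_\varepsilon(s)\ge\theta_{j+1}$ implies $u_\varepsilon(s+\delta_j)\ge\theta_j$. Otherwise, (11) and (13) give $W_{2^j}'\ge2^jW_{2^j}$ on $[s,s+\delta_j]$. Then (14) yields $W_{2^j}(s+\delta_j)\ge1$, which contradicts $W_{2^j}\le u_\varepsilon<\theta_j$.

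Taking $\varepsilon=\theta_N$ and iterating the claim gives $u_{\theta_N}(\Delta)\ge\theta_0>0$ for every $N$. If $u\equiv0$, then almost surely only finitely many vertices are within passage time $\Delta$ of the top vertex. This would give $u_\varepsilon(\Delta)\to0$ as $\varepsilon\to0$. Since $\theta_N\to0$, we conclude that $u\not\equiv0$.

### 5.2 The bond case

Here $u=\Psi u$, where $\Psi$ is the monotone operator

$$\Psi\phi(t)=\sum_k\rho_k^*\,g_k\Big(\int_0^tc_ke^{-c_ks}\phi(t-s)\,ds\Big).$$

In particular, $u$ is continuous and $u(0)=0$. The function $\Psi^\ell1$ is the distribution function of the time needed to reach generation $\ell$. So $\Psi^\ell1\downarrow u$ by (4). Write $x_n=x_n(\theta)$.

**Suppose $J(\theta)=\infty$.** Fix $N>m$. Let $\phi$ start at $2^{-N}$ and grow exponentially at rate $2x_n$ while passing from $2^{-n}$ to $2^{-n+1}$, for $n=N,\dots,m+1$. Initially $u<\phi$.

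Suppose the two functions first meet at time $t$, with $\phi(t)\in(2^{-n},2^{-n+1}]$. Put $\lambda=2x_n$. All earlier growth rates are at least $\lambda$, so

$$u(t-s)\le\phi(t-s)\le e^{-\lambda s}\phi(t)\qquad(0\le s\le t).$$

Hence $\phi(t)=\Psi u(t)\le h_\lambda(\phi(t))$. By (11), $\phi(t)\le\theta(2x_n)\le2^{-n}$, a contradiction.

Thus $u\le2^{-m}$ up to time $\sum_{n=m+1}^N(\log2)/(2x_n)$. By (8), this time tends to infinity with $N$. Since $m$ is arbitrary, $u\equiv0$.

**Suppose $J(\theta)<\infty$.** Choose $m$ with $x_m>2$. By (8), there is a continuous increasing function $\phi$ on a finite interval $[0,t_*]$, with $\phi(0)=0$ and $\phi(t_*)=2^{-m-1}$, that grows exponentially at rate $x_{n-1}/4$ while passing from $2^{-n-1}$ to $2^{-n}$, for every $n>m$.

Fix $t$ with $\phi(t)\in(2^{-n-1},2^{-n}]$, and put $\lambda=x_n/2$. Then $\theta(\lambda)>2^{-n}\ge\phi(t)$. While $\phi$ passes from $\phi(t)/2$ to $\phi(t)$, its growth rate is at most $\lambda/2$. So, with $s_0=(2\log2)/\lambda$, we have $s_0<t$ and

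$$\phi(t-s)\ge e^{-\lambda s/2}\phi(t)\qquad(0\le s\le s_0).$$

The function $e^{-\lambda s/2}\mathbf 1\{s\le s_0\}-e^{-\lambda s}$ has integral zero on $[0,\infty)$. It is nonnegative before $s_0$ and negative afterwards. Its integral against the decreasing function $c_ke^{-c_ks}$ is therefore nonnegative. Hence, for every $k$,

$$\int_0^tc_ke^{-c_ks}\phi(t-s)\,ds\ge p_k(\lambda)\phi(t).$$

By (11), $\Psi\phi(t)\ge h_\lambda(\phi(t))\ge\phi(t)$. Consequently $\Psi^\ell1\ge\phi$ on $[0,t_*]$ for all $\ell$, so $u(t_*)\ge\phi(t_*)>0$. This proves Theorem 3. ∎

### 5.3 Proof of Corollary 4

We are in the bond case, with $\rho_k^*\asymp k^{1-\gamma}$, $p_k(\lambda)\asymp\min(1,k^a/\lambda)$, and $g_k(z)\asymp\min(1,kz)$ for $k\ge2$.

*Case $\gamma>3$ or $a<\gamma-3$.* By dominated convergence,

$$\sup_{0<z\le1}\frac{h_\lambda(z)}z\le\sum_kk\rho_k^*p_k(\lambda)\to0.$$

So $\theta$ eventually vanishes and $J(\theta)=\infty$.

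*Case $a=\gamma-3$.* Here

$$h_\lambda(z)\le C\sum_kk^{1-\gamma}\min\Big(1,\frac{k^{\gamma-2}z}\lambda\Big)\le C'\frac z\lambda\log\frac{e\lambda}z.$$

Thus $\theta(\lambda)\le e\lambda e^{-\lambda/C'}$, and again $J(\theta)=\infty$.

*Case $\gamma\le3$ and $a>\gamma-3$.* For $z=\lambda^{-B}$ and suitable constants $C,k_0$,

$$\frac{h_\lambda(z)}z\ge\frac1C\sum_{k_0\le k\le\lambda^B}k^{2-\gamma}\min(1,k^a/\lambda).$$

If $a\le0$, take $B=2/(3-\gamma+a)$, so that the sum has order $\lambda$. If $a>0$, take $B=2/a$, so that for large $\lambda$ the sum is at least $\sum_{\lambda^{1/a}\le k\le\lambda^{2/a}}1/k$. In both cases it diverges. By (11), $\theta(\lambda)\ge\lambda^{-B}$ for large $\lambda$, so $J(\theta)<\infty$. ∎

## 6. Proof of Theorem 5

Use bond passage times with $c=1$. A self-avoiding path with $j$ steps has passage time at most $t$ with probability at most $t^j/j!$. Fix $\varepsilon\in(0,1)$, call a vertex $s$ *old* if $s\le\varepsilon n$, and put

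$$H_n=\sum_{\varepsilon n<s\le n}\frac1s\longrightarrow\log\frac1\varepsilon.$$

The right side of (3) equals $C_0^j(s_0s_j)^{-1/2}\prod_{0<i<j}s_i^{-1}$. A path of $\ell$ steps from $o_n$ either has a first old vertex among $s_1,\dots,s_\ell$, at which we stop it, or has none. Summing over both possibilities, and using $\sum_{s\le x}s^{-1/2}\le2\sqrt x$ at the two endpoints, gives

$$\mathbb P(\zeta_{o_n}^\ell\le t)\le4\sqrt\varepsilon\sum_{j\ge1}\frac{(C_0t)^jH_n^{j-1}}{j!}+4\,\frac{(C_0t)^\ell H_n^{\ell-1}}{\ell!}.$$

Take $t=1/(4C_0)$. The first term is then at most $\sqrt\varepsilon\,e^{H_n/4}$. Letting $n\to\infty$ and using local convergence,

$$\mathbb P(\zeta_o\le t)\le\mathbb P(\zeta_o^\ell\le t)\le\varepsilon^{1/4}+\frac{\big(\frac14\log(1/\varepsilon)\big)^{\ell-1}}{\ell!}.$$

Let $\ell\to\infty$ and then $\varepsilon\to0$. We obtain $\mathbb P(\zeta_o\le t)=0$. By (5), the limit graph is almost surely non-explosive, and Theorem 1 applies. ∎
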